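\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Flavor Separation of Pion and Kaon Fragmentation Functions\\
at Large $z$ to All Orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global analyses separate quark from antiquark fragmentation with
semi-inclusive deep-inelastic scattering (SIDIS) computed at fixed order.
We extend this separation to all orders in $\alpha_s$, at leading power in
$1-z$ and with the exact dependence on Bjorken $x$. In this limit the full
matrix of SIDIS coefficient functions is the squared quark form factor times
the matching kernel of the virtuality-dependent beam function. The
parton-model formula then holds to all orders for the $N$th moment in $z$,
with calculable effective parton densities at a scale $\sim Q/\sqrt N$, and
Sudakov logarithms cancel from flavor ratios and their $\chi^2$ profiles.
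This raises the resummation at fixed $x$ from NNLL in the non-singlet channel
to N$^3$LL$'$ in all leading-power channels, and it determines the logarithms
at N$^4$LO. We also obtain a four-loop formula for the shape of valence
fragmentation that needs no parton densities, and an all-order bound on the
$K^-/K^+$ ratio. The factorization is tested at one and three loops.
No new fit is presented.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

Charge-summed data from single-inclusive $e^+e^-$ annihilation (SIA) cannot
tell whether a hadron came from a quark or an antiquark. De Florian, Sassot,
and Stratmann \cite{dss} removed this limitation by fitting SIA together with
SIDIS and proton-proton data at next-to-leading order (NLO). They estimated
the uncertainties with Lagrange multipliers. Most of their charge separation
came from SIDIS, where the target gives each flavor a different weight.

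The accuracy of this procedure has grown steadily. Fits to SIA and SIDIS data
now exist at NNLO \cite{fits}. The SIDIS coefficient functions are known at
NNLO \cite{nnlo} and, very recently, at N$^3$LO \cite{n3lo}. Any fixed order
deteriorates, however, when the hadron momentum fraction $z$ is large. This
is where favored and unfavored fragmentation differ most. The highest $z$ bin
dominated the SIDIS pion $\chi^2$ of Ref.~\cite{dss}, and COMPASS has measured
a $K^-/K^+$ ratio below the NLO lower limit for $z>0.8$ \cite{compass}.

Most resummations for SIDIS require $x\to1$ together with $z\to1$
\cite{double}, whereas the data lie at small and moderate $x$. The work
closest to ours is that of Forte, Ridolfi, and Ventola \cite{frv}. They
treated $z\to1$ at fixed $x$, showed that the radiation is then collinear to
the incoming parton, and derived a resummation formula. They fixed its
non-singlet coefficients to next-to-next-to-leading logarithmic (NNLL)
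accuracy by comparison with the NNLO result. The analogous limit of the
Drell-Yan process was factorized earlier in terms of a modified beam function
\cite{lmt}. At small $x$, the role of the scale $z(1-z)Q^2$ was noticed in the
dipole picture \cite{iancu}.

Flavor separation also needs the gluon-initiated and pure-singlet channels,
because they change the relative weight of quarks and antiquarks. They are
power suppressed for $x\to1$ but not at fixed $x$. In this paper we show that
all leading-power channels are given by the ordinary beam function of
Ref.~\cite{stw}, which is known to three loops. No matching to a fixed-order
SIDIS calculation is needed.

The gain can be stated for the $N$th moment in $z$. At leading power in
$1/N$, the first flavor-dependent term omitted in Ref.~\cite{dss} is of order
$\alpha_s^2\ln^3N$. It is $\alpha_s^3\ln^5N$ at NNLO and $\alpha_s^4\ln^7N$ at
N$^3$LO. In our formula it is $\alpha_s^4(Q^2/N)$, with no logarithm.

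Our result improves the theory behind the flavor separation, and only at large
$z$. We have not fitted data, so we do not replace existing sets of
fragmentation functions. Proton-proton collisions and gluon fragmentation are
not improved.

Section~II collects the notation and the published results that we use.
Section~III derives the factorization. Section~IV contains the explicit
formulas, their tests, and the consequences for fragmentation functions and
their uncertainties. We conclude in Sec.~V.

\section{QCD Framework}

\subsection{Semi-Inclusive Deep-Inelastic Scattering}

We work at leading twist in the $\overline{\rm MS}$ scheme, with $n_f$
massless flavors and $a=\alpha_s/4\pi$. The coupling and the parton densities
obey
\begin{equation}
\frac{da}{d\ln\mu^2}=-\sum_{n\ge0}\beta_na^{n+2},\qquad
\frac{df}{d\ln\mu^2}=P\otimes f,\qquad P=\sum_{n\ge0}a^{n+1}P_n .
\label{eq:dglap}
\end{equation}
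Here $\otimes$ is a convolution in $x$, combined with a matrix product when
flavor indices are omitted. The $z$ moments of the transverse structure
function for a hadron $h$ are
\begin{equation}
F^h(x,N,Q)\equiv\int_0^1dz\,z^{N-1}\,2F_1^h(x,z,Q^2)
=\sum_{i,j}D_i^h(N,\mu)\,[C_{ij}(N)\otimes f_j](x).
\label{eq:sidis}
\end{equation}
The index $i$ labels the fragmenting parton and $j$ the incoming one. Electric
charges are included in $C_{ij}$. We define
\begin{equation}
\bar N=Ne^{\gamma_E},\qquad \nu^2=Q^2/\bar N,\qquad \ell=\ln(\mu^2/\nu^2).
\end{equation}

The symbol $\simeq$ means that the coefficient functions agree, at each order
in $a$, up to terms $O(\ln^pN/N)$ for some $p$. They are regarded as
distributions in $x$ on $[x_0,1]$ for a fixed $x_0>0$. We do not claim
uniformity as $x_0\to0$. Applications to hadrons also require
$\nu\gg\Lambda_{\rm QCD}$.

\subsection{Form Factor, Beam Function, and Jet Function}

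We use three established results.

\emph{(i) Factorization of the current} \cite{scet,bnp,kls}. Suppose that all
external partons are soft or collinear to one of two lightlike directions $p$
and $n$. At leading power the electromagnetic current then becomes
\begin{equation}
J^\mu\to\sum_q {\cal C}_q(Q^2)\,
\bar\chi_{q,n}\,Y_n^\dagger\gamma_\perp^\mu Y_p\,\chi_{q,p}
+(p\leftrightarrow n).
\label{eq:current}
\end{equation}
The $\chi$ are gauge-invariant collinear quark fields and the $Y$ are soft
Wilson lines. The two collinear sectors and the soft sector do not interact.
The coefficient ${\cal C}_q$ is the on-shell quark form factor, known to four
loops \cite{ff}.

We write its renormalized square as $\bar e_q^{\,2}H(Q,\mu)$, where
\begin{equation}
\bar e_q=e_q+\rho\sum_{q'}e_{q'},\qquad
H(Q,Q)=1+aC_F(2\zeta_2-16)+\dots
\end{equation}
The finite, $\mu$-independent number $\rho=O(a^3(Q))$ is the ratio of the
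singlet to the non-singlet form factor. Antiquarks have the same $\bar e^2$
as quarks. The bare square is $Z_H\bar e_q^{\,2}H$, and $Z_H-1$ contains only
poles in $\epsilon=(4-d)/2$.

\emph{(ii) The beam function} \cite{stw,gst}. Decompose the total momentum of
a state $X$ as $l=\eta n+\xi p+l_T$. For a parton $j$ of momentum $p$,
averaged over spin and color, the bare quark beam function is
\begin{equation}
B_{q/j}(t,x)=\sum_X\langle j|\bar\chi_{q,p}|X\rangle
\frac{n\cdot\gamma}{2p\cdot n}\langle X|\chi_{q,p}|j\rangle\,
\delta(1-x-\xi)\,\delta(t-2x\,p\cdot l).
\label{eq:beam}
\end{equation}
Antiquarks follow by charge conjugation. Parity and time reversal make this
unpolarized function the same for past- and future-pointing Wilson lines, so
the same function appears in DIS and Drell-Yan production \cite{kls}. Its
Laplace transform factorizes as
\begin{equation}
\int_0^\infty dt\,e^{-Nt/Q^2}B_{i/j}(t,x)
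=Z_B\,[\tilde I(\ell,a)\otimes Z_f]_{ij}.
\label{eq:match}
\end{equation}
The matrix $Z_f$ contains the initial-state collinear poles, and $Z_B-1$
consists of flavor-independent poles. The finite kernel $\tilde I$ is known
through three loops in all channels \cite{gst,emv,bbmtw}. It is the
Fourier-space kernel of Ref.~\cite{emv} with $L_y=\ell$.

To all orders, the beam function has the same anomalous dimension as the
inclusive quark jet function \cite{stw}. The Laplace transform $\tilde J$ of
the latter is also known to three loops \cite{jet}. Thus
\begin{equation}
\frac{d\tilde J}{d\ln\mu^2}=(A\,\ell+\gamma_J)\,\tilde J,\qquad
\frac{d\tilde I}{d\ln\mu^2}=(A\,\ell+\gamma_J)\,\tilde I-\tilde I\otimes P .
\label{eq:rge}
\end{equation}
Here $A=4C_Fa+A_1a^2+\dots$ is the cusp anomalous dimension, with
$A_1=8C_F[(67/18-\zeta_2)C_A-5n_f/9]$. At one loop, $\gamma_J=3C_Fa$ and
\begin{equation}
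\tilde J=1+aC_F(2\ell^2+3\ell+7-4\zeta_2).
\end{equation}

\emph{(iii) Timelike evolution at large $N$} \cite{korchemsky,sia}. Up to
terms $O(\ln^pN/N)$, the timelike evolution matrix is diagonal, with the same
entry for all quarks and antiquarks. Their ratios $D_i^h/D_k^h$ are therefore
scale independent at leading power.

\subsection{Single-Inclusive $e^+e^-$ Annihilation}

Define
\begin{equation}
K(N,Q)=H(Q,Q)\,\tilde J(\ln\bar N,a(Q)),\qquad
d_i^h(N,Q)=K(N,Q)\,D_i^h(N,Q).
\label{eq:K}
\end{equation}
The factor $K$ is the large-$N$ quark coefficient function of inclusive DIS
\cite{bnp}. Integration of Eq.~(\ref{eq:rge}) gives
\begin{equation}
K=H(Q,Q)\,\tilde J(0,a(\nu))\,
\exp\int_{\nu^2}^{Q^2}\frac{d\mu^2}{\mu^2}
\Big[A(a(\mu))\ln\frac{\mu^2}{\nu^2}+\gamma_J(a(\mu))\Big].
\label{eq:Kres}
\end{equation}
SIA at energy $Q$ involves the same jet function and the timelike form factor
\cite{sia}. Its moments are therefore
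\begin{equation}
\sigma^h(N,Q)\simeq\sum_{i=q,\bar q}\tau_i(Q)\,d_i^h(N,Q).
\label{eq:sia}
\end{equation}
The weights $\tau_i$ contain the electroweak couplings and the ratio of the
timelike to the spacelike hard factor. They do not depend on $N$.

\section{Derivation of the Large-$z$ Factorization}

The coefficient functions do not depend on the external hadrons. We can thus
obtain them from the dimensionally regularized process
$\gamma^*(q)+j(p)\to i(p_c)+X(l)$. In this Section $x=Q^2/2p\cdot q$ and
$z=p\cdot p_c/p\cdot q$ are partonic variables. We expand by momentum regions,
as was done for color-singlet production in Ref.~\cite{emv}.

\subsection{Kinematics}

Choose $n=q+xp$. This vector is lightlike, and $s\equiv2p\cdot n=Q^2/x$.
Momentum conservation gives
\begin{equation}
p_c=(1-\eta)\,n+(1-x-\xi)\,p-l_T .
\end{equation}
The definition of $z$ and the condition $p_c^2=0$ now give three exact
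relations,
\begin{equation}
\eta=1-z,\qquad 2x\,p\cdot l=(1-z)Q^2,\qquad
1-x=\xi+\frac{{\bf l}_T^{\,2}}{zs}.
\label{eq:kin}
\end{equation}
The second one shows that measuring $z$ is the same as measuring the variable
$t$ of Eq.~(\ref{eq:beam}). Since $l^2\ge0$, we have
${\bf l}_T^{\,2}\le\eta\xi s$, and hence
\begin{equation}
z(1-x)\le\xi\le1-x .
\label{eq:xi}
\end{equation}
The replacement $\xi\to1-x$ therefore has a relative error of at most $1-z$,
even at $x\to1$.

Put $\lambda^2=1-z$. The light-cone components of final-state momenta are
non-negative. Each unobserved parton $k$ thus obeys
\begin{equation}
\eta_k\le\lambda^2,\qquad \xi_k\le1,\qquad
{\bf k}_T^{\,2}=\eta_k\xi_ks\le\lambda^2s .
\label{eq:each}
\end{equation}
At fixed $x$ it is either collinear to $p$ or soft. The observed parton is
collinear to $n$. Equation~(\ref{eq:current}) consequently applies throughout
the phase space, for any number of emissions.

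\subsection{Leading Regions}

We insert Eq.~(\ref{eq:current}) in the amplitude and its conjugate and treat
the sectors in turn. The hard sector gives $|{\cal C}_i|^2$.

By Eq.~(\ref{eq:each}), the $n$-collinear sector contains no real parton other
than the observed one. Its loops involve a single on-shell massless momentum
and a lightlike Wilson line. They are scaleless and vanish.

Soft momenta have $\eta\sim\xi\sim\lambda^2$. They drop out of the last
relation in Eq.~(\ref{eq:kin}) and enter the first two only through
$w=p\cdot l_{\rm soft}$. By dimensional analysis, the $L$-loop soft factor is
proportional to $w^{-1}(w^2/p\cdot n)^{-L\epsilon}$. Both the Wilson lines and
the measurement are invariant under a rescaling of $n$, while this expression
is not. It must vanish for $L\ge1$, so the soft factor is $\delta(w)$. The
same argument removes the overlap of the soft and collinear sectors.

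Only the $p$-collinear sector is left. The spin sum for the observed quark
gives $n\cdot\gamma$ at leading power. Contracting the two matrices
$\gamma_\perp$ with the transverse projector then leaves the Dirac structure
of Eq.~(\ref{eq:beam}). By Eqs.~(\ref{eq:kin}) and (\ref{eq:xi}), the
phase-space constraints become
\begin{equation}
\delta(p_c^2)\,\delta(1-z-\eta)\to
\frac{Q^2}{s}\,\delta(1-x-\xi)\,\delta\big((1-z)Q^2-2x\,p\cdot l\big).
\end{equation}
These are the constraints in Eq.~(\ref{eq:beam}), and $l_T$ is integrated
freely. The Born term $e_i^2\delta_{ij}\delta(1-x)\delta(1-z)$ fixes the
overall constant. The bare partonic structure function at leading power is
thus
\begin{equation}
\hat F_{ij}(x,z)=|{\cal C}_i|^2\,Q^2B_{i/j}\big((1-z)Q^2,x\big),
\qquad i=q,\bar q .
\label{eq:bare}
\end{equation}

Corrections of relative order $\lambda$ carry an unpaired transverse index or
an unpaired soft quark. They vanish by azimuthal symmetry or by fermion
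number. The first corrections are therefore of relative order
$\lambda^2=1-z$.

Two further quantities start only at that order. The first is $F_L$, because
the current (\ref{eq:current}) is transverse. The second is the contribution
of an observed gluon. Charge conjugation forbids a two-gluon operator in
Eq.~(\ref{eq:current}), so an extra collinear field or a soft quark is needed
on each side of the cut.

\subsection{Mellin Moments and Mass Factorization}

The $m$-loop part of $B$ is proportional to $(1-z)^{-1-m\epsilon}$, and
\begin{equation}
\int_0^1dz\,z^{N-1}(1-z)^{-1-m\epsilon}
=\Gamma(-m\epsilon)\,N^{m\epsilon}\,[1+O(1/N)].
\end{equation}
The leading term is its Laplace transform. Each additional power of $1-z$
costs a factor $1/N$. Equations~(\ref{eq:match}) and (\ref{eq:bare}) thus give
\begin{equation}
\hat F_{ij}(N)\simeq Z_HZ_B\,\bar e_i^{\,2}H\,[\tilde I\otimes Z_f]_{ij}.
\end{equation}

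Ordinary mass factorization, together with result (iii), gives
$\hat F_{ij}\simeq Z_D(N)\,[C\otimes Z_f]_{ij}$. Here $Z_D-1$ contains only
the final-state collinear poles. Removing $Z_f$ from both expressions, we find
\begin{equation}
C_{ij}\simeq\frac{Z_HZ_B}{Z_D}\;\bar e_i^{\,2}H\,\tilde I_{ij}.
\end{equation}
The prefactor equals one plus pure poles, while $C$, $H$, and $\tilde I$ are
finite. If the prefactor differed from one, its lowest-order pole would
multiply the Born term and could not cancel. It therefore equals one. We
conclude that, to all orders,
\begin{equation}
\boxed{\;C_{ij}(x,N)\simeq\bar e_i^{\,2}\,H(Q,\mu)\,
\tilde I_{ij}(x,\ell,a(\mu))\quad(i=q,\bar q),\qquad C_{gj}\simeq0\;}
\label{eq:main}
\end{equation}
for every incoming parton $j$, including the gluon. In $z$ space, this fixes
$\delta(1-z)$ and all distributions $[\ln^k(1-z)/(1-z)]_+$.

\section{Results}

\subsection{The Parton-Model Formula to All Orders}

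Let $R=\tilde I/\tilde J$. The terms with $A$ and $\gamma_J$ cancel between
the two equations (\ref{eq:rge}), which leaves
\begin{equation}
\frac{dR}{d\ln\mu^2}=-R\otimes P .
\label{eq:Rrge}
\end{equation}
By Eq.~(\ref{eq:dglap}), $R\otimes f$ is independent of $\mu$. We evaluate it
at $\mu=\nu$, where $\ell=0$, and define the effective densities
\begin{equation}
\hat f(x,\nu)=\sum_{n\ge0}a^n(\nu)\,[r_n\otimes f(\nu)](x),\qquad
\sum_{n\ge0}a^nr_n=\frac{\tilde I(\ell=0,a)}{\tilde J(\ell=0,a)} .
\label{eq:fhat}
\end{equation}
The remaining product $H\tilde JD_i^h$ is then also independent of $\mu$. At
$\mu=Q$ it equals $d_i^h$. Equations~(\ref{eq:sidis}) and (\ref{eq:main})
become
\begin{equation}
\boxed{\;F^h(x,N,Q)\simeq\sum_{i=q,\bar q}\bar e_i^{\,2}\,
\hat f_i\big(x,\,Q/\sqrt{\bar N}\big)\;d_i^h(N,Q)\;}
\label{eq:parton}
\end{equation}

This has the form of the parton model. The functions $d_i^h$ are the same as
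in SIA, Eq.~(\ref{eq:sia}). All Sudakov logarithms reside in their common
factor $K$. The effective densities depend on $N$ and $Q$ only through $\nu$,
and their expansion contains no $\ln N$.

The kernels $r_1$, $r_2$, and $r_3$ follow from the published three-loop
series by the division in Eq.~(\ref{eq:fhat}). We have $r_0=1$, and the
nonzero entries of $r_1$ are
\begin{align}
r_{1,qq}&=2C_F\,{\cal L}(x)-C_F(7-4\zeta_2)\,\delta(1-x),\nonumber\\
r_{1,qg}&=2T_R\Big[\big(x^2+(1-x)^2\big)\ln\frac{1-x}{x}+2x(1-x)\Big],
\label{eq:r1}\\
{\cal L}(x)&=(1+x^2)\Big[\frac{\ln(1-x)}{1-x}\Big]_+
-\frac{1+x^2}{1-x}\ln x+1-x ,\nonumber
\end{align}
together with their charge conjugates. With the three-loop $P$ \cite{mvv} and
the four-loop $A$ \cite{cusp}, Eq.~(\ref{eq:parton}) has N$^3$LL$'$ accuracy.
The prime means that the three-loop non-logarithmic terms are included.

\subsection{Coefficient Functions at Fourth Order and Beyond}

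Set $\mu=Q$, so that $\ell=\ln\bar N$, and expand $K=\sum a^nK_n$ and
$R=\sum a^nR_n$. In this subsection products of kernels denote $\otimes$.
Equation~(\ref{eq:Rrge}) becomes
\begin{equation}
\partial_\ell R_n=\sum_{m<n}R_mU_{mn},\qquad
U_{mn}=m\beta_{n-m-1}-P_{n-m-1},\qquad R_n(0)=r_n .
\end{equation}
Repeated integration gives every order in closed form:
\begin{align}
C_{ij}&\simeq\bar e_i^{\,2}\sum_na^nc^{(n)}_{ij},\qquad
c^{(n)}=\sum_{m=0}^nK_{n-m}R_m,\nonumber\\
R_n&=\sum_{k=0}^n\frac{\ell^k}{k!}
\sum_{0\le m_0<\dots<m_k=n}r_{m_0}U_{m_0m_1}\cdots U_{m_{k-1}m_k}.
\label{eq:closed}
\end{align}

At N$^4$LO, the coefficients of $\ell^8,\dots,\ell^2$ involve only exactly
known quantities. This gives seven of the eight plus distributions in $z$, for
all $x$ and all channels. The eighth also needs the four-loop $\gamma_J$
\cite{gammaJ} and the quark rows of $P_3$, for which numerical determinations
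exist \cite{p3}. The coefficient of $\delta(1-z)$ needs the four-loop beam
function and is not determined here.

As an example, we display the highest terms for $i\ne j$. From
Eq.~(\ref{eq:Kres}),
\begin{align}
K_1&=C_F(2\ell^2+3\ell-9-2\zeta_2),\nonumber\\
K_2&=2C_F^2\ell^4+\big(6C_F^2+\tfrac23\beta_0C_F\big)\ell^3+O(\ell^2),\\
K_3&=\tfrac43C_F^3\ell^6+\big(6C_F^3+\tfrac43\beta_0C_F^2\big)\ell^5
+C_F\big[A_1+5\beta_0C_F+\tfrac13\beta_0^2-(9+4\zeta_2)C_F^2\big]\ell^4
+O(\ell^3).\nonumber
\end{align}
From Eq.~(\ref{eq:closed}),
\begin{align}
R_1&=r_1-\ell P_0,\nonumber\\
R_2&=r_2+\ell\,(\beta_0r_1-r_1P_0-P_1)+\tfrac12\ell^2P_0(P_0-\beta_0),\\
R_3&=-\tfrac16\ell^3P_0(P_0-\beta_0)(P_0-2\beta_0)+O(\ell^2).\nonumber
\end{align}
The term $K_4R_0$ is diagonal and $R_4=O(\ell^4)$. The off-diagonal entries at
fourth order are therefore those of
\begin{align}
c^{(4)}={}&-\tfrac43C_F^3P_0\,\ell^7
+C_F^2\Big[P_0^2+\tfrac43C_Fr_1-\big(6C_F+\tfrac73\beta_0\big)P_0\Big]\ell^6
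\nonumber\\
&+C_F\Big\{-\tfrac13P_0^3+\big(3C_F+\tfrac43\beta_0\big)P_0^2
-2C_F(P_1+r_1P_0)+C_F\big(6C_F+\tfrac{10}3\beta_0\big)r_1\nonumber\\
&\qquad\quad+\big[(9+4\zeta_2)C_F^2-A_1-8\beta_0C_F-\tfrac43\beta_0^2\big]P_0
\Big\}\ell^5+O(\ell^4).
\label{eq:n4lo}
\end{align}

Equation~(\ref{eq:closed}) also gives the errors quoted in the Introduction. A
calculation through order $a^n$ omits the term $a^{n+1}K_nR_1$. Its leading
part is
\begin{equation}
-a^{n+1}\,\frac{(2C_F)^n}{n!}\,\ell^{2n+1}P_0 .
\end{equation}
This term acts differently on different parton densities, so it biases the
flavor separation. When Eq.~(\ref{eq:parton}) is truncated after $r_3$, the
error in the flavor weights begins instead with $a^4(\nu)\,r_4\otimes f$.

\subsection{Tests at One and Three Loops}

\emph{One loop, all $x$.} At $\mu=Q$, the singular parts of the exact NLO
coefficient functions \cite{dsv} are, in units of $ae_q^2$,
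\begin{align}
qq:\quad&2C_F\Big\{\delta(1-z)\big[{\cal L}(x)-8\delta(1-x)\big]
+2\delta(1-x)\Big[\frac{\ln(1-z)}{1-z}\Big]_+
+\frac1{(1-z)_+}\Big[\frac2{(1-x)_+}-1-x\Big]\Big\},\nonumber\\
qg:\quad&\delta(1-z)\,r_{1,qg}(x)+\frac{P_{0,qg}(x)}{(1-z)_+}.
\end{align}
The $gq$ and longitudinal functions are integrable at $z=1$. At large $N$, the
moments of $1/(1-z)_+$ and $[\ln(1-z)/(1-z)]_+$ are $-\ell$ and
$(\ell^2+\zeta_2)/2$. Both lines then equal the corresponding entries of
$K_1+r_1-\ell P_0$, including the constants.

\emph{Three loops, small $x$.} The leading small-$x$ terms of $C_{qg}$ can be
computed without any beam function. Take moments $\int dx\,x^\omega$ and put
$\gamma=C_A\alpha_s/(\pi\omega)$, which equals the BFKL anomalous dimension up
to $O(\gamma^4)$. With $\kappa=\alpha_sT_R/3\pi$, the inclusive transverse
coefficient per quark at $\mu=Q$ is $(h_T{\cal R}-\gamma_{qg})/\gamma$, where
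\cite{ch}
\begin{align}
h_T&=\kappa\,\frac{(1+\gamma)(1-\gamma/2)}{1-2\gamma/3}\,
\frac{\Gamma^3(1-\gamma)\Gamma^3(1+\gamma)}
{\Gamma(2-2\gamma)\Gamma(2+2\gamma)},\qquad
{\cal R}=1+\tfrac83\zeta_3\gamma^3+\dots,\nonumber\\
\gamma_{qg}&=\kappa\Big[1+\tfrac53\gamma+\tfrac{14}9\gamma^2
+\big(\tfrac{82}{81}+2\zeta_3\big)\gamma^3+\dots\Big].
\end{align}

The squared transverse photon wave function is $z^2+(1-z)^2$ times a function
of the dipole size and of $z(1-z)Q^2$ \cite{nz}. Dimensional analysis then
fixes the quark spectrum to be $\phi\,[z^2+(1-z)^2]\,[z(1-z)]^{\gamma-1}$. Its
integral over $z$ must equal $2h_T/\gamma$, so
\begin{equation}
\phi=\kappa\,\frac{1-\gamma/2}{1-2\gamma/3}\,
\frac{\Gamma^3(1-\gamma)\Gamma(1+\gamma)}{\Gamma(2-2\gamma)}
=\kappa\Big[1+\tfrac{13}6\gamma+\tfrac{40}9\gamma^2
+\big(\tfrac{242}{27}-2\zeta_3\big)\gamma^3+\dots\Big].
\end{equation}
The spectrum is symmetric under $z\leftrightarrow1-z$. Its $N$th moment thus
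differs from the inclusive result per quark by the weight
$[z^{N-1}+(1-z)^{N-1}-1]/2$. This weight vanishes at both collinear endpoints,
so the subtraction $\gamma_{qg}/\gamma$ is unchanged.

We now write $(1-z)^{\gamma-1}$ as $\delta(1-z)/\gamma$ plus a series of plus
distributions. The coefficient of $\delta(1-z)$ in $C_{qg}/e_q^2$ is
\begin{equation}
\frac{\phi{\cal R}-\gamma_{qg}}{\gamma}
=\kappa\Big[\tfrac12+\tfrac{26}9\gamma
+\big(\tfrac{644}{81}-\tfrac43\zeta_3\big)\gamma^2+\dots\Big].
\end{equation}
Since $1/\omega^2$ is the moment of $-\ln x/x$, the third term corresponds,
for $T_R=1/2$, to
\begin{equation}
\Big(\frac{\alpha_s}{\pi}\Big)^3C_A^2
\Big(\frac{2\zeta_3}9-\frac{322}{243}\Big)\frac{\ln x}{x}.
\label{eq:check}
\end{equation}
The factor $H$ does not contribute at this accuracy. According to
Eq.~(\ref{eq:main}), expression (\ref{eq:check}) must be the leading small-$x$
term in the $\delta(t)$ coefficient of the three-loop beam kernel. It agrees
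exactly with Eq.~(B.3) of Ref.~\cite{emv}. This tests a term that the
renormalization group does not fix. We have not made a term-by-term comparison
with the full expressions of Refs.~\cite{nnlo,n3lo}.

\subsection{Valence Fragmentation into Pions at Four Loops}

Consider $\Delta=F^{\pi^+}-F^{\pi^-}$ on an isoscalar target, and assume
isospin symmetry. The only charge-odd fragmentation function is then
$D_v=D_u^{\pi^+}-D_{\bar u}^{\pi^+}=D_{\bar d}^{\pi^+}-D_d^{\pi^+}$.
Equation~(\ref{eq:main}) gives
\begin{equation}
\Delta(x,N,Q)\simeq{\cal H}(Q,\mu)\,D_v(N,\mu)\,
\big[(\tilde I\otimes f)_u-(\tilde I\otimes f)_{\bar u}\big],\qquad
{\cal H}=(\bar e_u^{\,2}-\bar e_d^{\,2})\,H .
\end{equation}
The bracket depends on $N$ and $Q$ only through $Q^2/N$. It cancels between
two measurements at the same $x$ with $Q_1^2/N_1=Q_2^2/N_2$:
\begin{equation}
\frac{D_v(N_1,\mu)}{D_v(N_2,\mu)}\simeq
\frac{{\cal H}(Q_2,\mu)}{{\cal H}(Q_1,\mu)}\;
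\frac{\Delta(x,N_1,Q_1)}{\Delta(x,N_2,Q_2)} .
\label{eq:shape}
\end{equation}

No parton density, beam kernel, or coupling at the low scale $\nu$ remains.
The only theoretical input is the form factor. At leading power,
Eq.~(\ref{eq:shape}) is therefore complete through N$^4$LO \cite{ff}. The
independence of its right-hand side of $x$ is a direct experimental test. A
similar dependence on $Q^2/N$ is familiar from inclusive DIS at large $x$
\cite{gkrt}.

\subsection{The Kaon Charge Ratio}

Charge conjugation gives $d_i^{\bar h}=d_{\bar\imath}^h$. For any hadron and
any target, Eq.~(\ref{eq:parton}) then implies
\begin{equation}
\frac{F^{\bar h}}{F^h}\simeq\sum_iw_i\,
\frac{\hat f_{\bar\imath}(x,\nu)}{\hat f_i(x,\nu)},\qquad
w_i=\frac{\bar e_i^{\,2}\hat f_iD_i^h}{\sum_k\bar e_k^{\,2}\hat f_kD_k^h}.
\label{eq:ratio}
\end{equation}
Suppose that $\hat f_i>0$ and $D_i^h(N)\ge0$. The $w_i$ are then non-negative
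and sum to one. Up to power corrections, and to all orders in $\alpha_s$,
\begin{equation}
\frac{F^{\bar h}(x,N,Q)}{F^h(x,N,Q)}\ge
\min_i\frac{\hat f_{\bar\imath}(x,\nu)}{\hat f_i(x,\nu)} .
\label{eq:bound}
\end{equation}
No flavor symmetry of the fragmentation functions is assumed. On an isoscalar
target with small strange and heavy-quark asymmetries, the minimum is
$(\hat f_{\bar u}+\hat f_{\bar d})/(\hat f_u+\hat f_d)$. This is the
leading-order limit of Ref.~\cite{compass}, but with effective densities at
$\nu$ in place of ordinary densities at $Q$. For $N=10$, $\nu$ is already
below $Q/4$.

Reference~\cite{compass} observed that the NLO gluon term lowers the limit,
and argued that resummation would move it back towards the leading-order
value. That happens if only the quark channel is multiplied by $K$. In
Eq.~(\ref{eq:parton}) the gluon channel carries the same factor, so its effect
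is not diluted. At lowest order it contributes
\begin{equation}
a\,(P_{0,qg}\otimes f_g)\,\frac{f_q-f_{\bar q}}{f_q^2}
\end{equation}
to $d(f_{\bar q}/f_q)/d\ln\nu^2$. This contribution is positive for
$f_q>f_{\bar q}$ and thus acts to lower the limit as $N$ grows.

Suppose further that the ratios of the dominant $D_i^h$ tend to constants at
large $N$. Apart from the $O(a^3)$ term in $\bar e_i$, the ratio
(\ref{eq:ratio}) then depends only on $x$ and $Q^2/N$. The latter corresponds
to $(1-z)Q^2$, which sets the missing mass at fixed $x$. COMPASS did observe a
strong dependence on the missing mass. At the mean $Q^2$ of its two $x$ bins,
however, $(1-z)Q^2\le1.2\,{\rm GeV}^2$. This is too low for a quantitative
use of Eq.~(\ref{eq:bound}), or of its fixed-order version, and we do not
claim to explain these data.

\subsection{Flavor Separation and Uncertainties}

Equation~(\ref{eq:parton}) promotes the leading-order inversion of
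Ref.~\cite{klc} to all orders. Fix $N$ and $Q$. Collect the measured moments
for different $x$, targets, and hadron charges in a vector $y$ with covariance
$V$. SIA moments at the same $Q$ may be added. The theory is $y=Wd$, where a
row of $W$ has entries $\bar e_i^{\,2}\hat f_i$ for $h$,
$\bar e_i^{\,2}\hat f_{\bar\imath}$ for $\bar h$, or $\tau_i$ for SIA.

If $W$ has full column rank, $\chi^2=(y-Wd)^TV^{-1}(y-Wd)$ has its minimum at
\begin{equation}
d^{\,0}=GW^TV^{-1}y,\qquad G=(W^TV^{-1}W)^{-1},\qquad
D_i^h=d_i^{\,0}/K .
\end{equation}
No parametrization in $z$ is needed.

To obtain the profile of a ratio $\theta=D_i^h/D_k^h$, impose
$v^Td\equiv d_i-\theta d_k=0$ with a Lagrange multiplier \cite{stump}. The
constrained minimum lies at $d=d^{\,0}-Gv\,(v^Td^{\,0})/(v^TGv)$. This gives
\begin{equation}
\Delta\chi^2(\theta)=\frac{(d_i^{\,0}-\theta\,d_k^{\,0})^2}
{G_{ii}-2\theta G_{ik}+\theta^2G_{kk}} .
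\label{eq:profile}
\end{equation}
The algebraic form is Fieller's \cite{fieller}. The new statement is that it
holds to all orders and contains no $K$. The best-fit flavor ratios and their
entire $\chi^2$ profiles are independent of the Sudakov factor and of the
error made in truncating it.

Three limitations should be kept in mind. First, $D_s^h-D_{\bar s}^h$
multiplies $\hat f_s-\hat f_{\bar s}$ and remains poorly constrained when the
strange asymmetry is small. Second, moments need data up to $z=1$. Otherwise
Eq.~(\ref{eq:parton}) must be transformed back to $z$ space and fitted there.
Third, an unfavored function that is suppressed by a power of $N$ competes
with the neglected terms. A practical fit should therefore add the
non-singular part of the fixed-order coefficient functions \cite{nnlo,n3lo}.
With N$^3$LO input, the terms missing beyond leading power are
$O(a^4\ln^pN/N)$.

\section{Conclusions}

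At large $z$ and fixed $x$, the SIDIS coefficient functions reduce to the
squared quark form factor times the beam-function kernel. This holds to all
orders and for incoming quarks, antiquarks, and gluons. It gives N$^3$LL$'$
resummation in all leading-power channels and determines the N$^4$LO
logarithms with their full $x$ dependence.

In this region, the separation of quark and antiquark fragmentation performed
at NLO in Ref.~\cite{dss} takes the parton-model form at every order, with the
target probed at the scale $Q/\sqrt{\bar N}$. Flavor ratios and their
uncertainties are free of Sudakov logarithms. The shape of the valence
function follows at four loops without parton densities. The numerical effect
on fitted pion and kaon fragmentation functions remains to be determined.

\end{document}
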